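\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\w}{{\bf w}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{Shestakov-Umirbaev reductions for arbitrary
polynomial automorphisms in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the tameness hypothesis from Kuroda's form of the
Shestakov-Umirbaev theorem. In characteristic zero, whenever composition
with a tame automorphism can lower the weighted degree of an automorphism
in three variables, a single elementary or Shestakov-Umirbaev reduction
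already does so. Every coset of the tame subgroup has an element which
minimizes the three ordered degrees simultaneously. We also show that no
automorphism, tame or wild, admits a reduction of type IV\null. The
reduction theorem is false for general algebraically independent triples.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero, and $\kx=k[x_1,x_2,x_3]$. We
write an automorphism $F$ of $\kx$ as the triple $(f_1,f_2,f_3)$ of the
images of the variables. An automorphism $E$ is {\it elementary} if it adds
to one variable a polynomial in the other two, and fixes these two. Thus
$F\circ E$ arises from $F$ by adding to one component a polynomial in the
other two. The {\it tame subgroup} $\T$ is generated by the elementary and
the diagonal linear automorphisms. Automorphisms outside $\T$ are {\it wild}.

Shestakov and Umirbaev~\cite{SU} proved Nagata's conjecture that wild
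automorphisms exist. They showed that the degree of a non-affine tame
automorphism is lowered by an elementary automorphism, or by a reduction of
one of four types I--IV\null. Kuroda~\cite[Theorem 2.1]{K} extended this to
all positive weights, merged the first three types into the
``Shestakov-Umirbaev reduction'', and excluded type IV for tame
automorphisms. He recently obtained the same theorem in characteristic at
least seven~\cite{Kp}. The theory also gives presentations of $\T$
(Umirbaev~\cite{U}, Wright~\cite{W}), and Lamy~\cite{L} has recast it
geometrically.

These reduction theorems concern the single coset $\T$. For a wild $F$, they
do not tell whether repeated reductions reach the least degree in
$F\circ\T$, or whether the outcome depends on the choices made. This is a
problem of peak reduction, a method whose extension to three variables was
proposed by Shpilrain and Yu~\cite{SY}.

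We prove that Kuroda's theorem holds in every coset, with no further type of
reduction and no preparatory steps (Theorem~\ref{thm:main}). The reductions
can moreover be taken to satisfy an additional degree bound, which
sharpens his statement for $\T$ as well. We deduce that reductions of
type IV do not exist at all (Theorem~\ref{thm:IV}).

The inequalities behind \cite{SU} and \cite{K} hold for all algebraically
independent triples, and our theorem does not (Section~\ref{sect:remarks}).
So invertibility has to be used in a new way. We write a variable as a
polynomial in $f_3$ over $k[f_1,f_2]$, observe that more than half of its
roots lie close together, and follow this cluster along a segment of
valuations. This gives Theorem~\ref{thm:third}, which takes the place of
\cite[Proposition 6.3]{K}, a statement proved there only for tame
automorphisms.

Section~\ref{sect:main} states the main theorem, and
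Section~\ref{sect:ineq} introduces the valuations. Section~\ref{sect:SU}
lists the results of \cite{K} that we use; its main theorem is not among
them. The new argument is in Section~\ref{sect:third}, and the proof is
completed in Section~\ref{sect:proof}. The last two sections treat type IV
and the role of the hypotheses.

\section{Main result}\label{sect:main}

Let $\Gamma$ be a totally ordered $\Q$-vector space, and fix
$\w=(w_1,w_2,w_3)\in\Gamma^3$ with all $w_i>0$. We give $x_i$ and $dx_i$ the
weight $w_i$, and write $\deg$ for the resulting degree of a polynomial or
a differential form. The leading form of $f$ is denoted by $\bar f$, and
$\approx$ means equality up to a factor in $k^*$. Put $|\w|=w_1+w_2+w_3$ and
$\deg F=\sum_i\deg f_i$. For a permutation $\sigma$, put
$F_\sigma=(f_{\sigma(1)},f_{\sigma(2)},f_{\sigma(3)})$.

If $E$ is elementary and $\deg F\circ E<\deg F$, then $F\circ E$ is an
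{\it elementary reduction} of $F$. Following \cite{K,Kp}, we call $(F,G)$ an
{\it SU pair} if the following hold:

\medskip
(SU1) $g_1\in f_1+kf_3^2+kf_3$, $g_2\in f_2+kf_3$ and
$g_3\in f_3+k[g_1,g_2]$;

(SU2) $\deg f_1\le\deg g_1$ and $\deg f_2=\deg g_2$;

(SU3) $\bar g_1^2\approx\bar g_2^s$ for an odd number $s\ge3$;

(SU4) $\deg f_3\le\deg g_1$ and $\bar f_3\notin k[\bar g_1,\bar g_2]$;

(SU5) $\deg g_3<\deg f_3$;

(SU6) $\deg g_3<\deg g_1-\deg g_2+\deg dg_1\wedge dg_2$.
\medskip

\noindent
We call $G$ a {\it Shestakov-Umirbaev reduction}, or {\it SU reduction}, of
$F$ if $(F_\sigma,G_\sigma)$ is an SU pair for some $\sigma$. Then
$G\in F\circ\T$, and $\deg G<\deg F$ by (K2) below.

The degrees of nonzero polynomials form a well-ordered set
\cite[Lemma 6.1]{K}. We say that $F$ is {\it minimal} if it has the least
degree in $F\circ\T$. The {\it multidegree} of $F$ is the triple of the
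$\deg f_i$, arranged in increasing order.

\begin{theorem}\label{thm:main}
Let $F$ be any automorphism of $\kx$.

{\rm (i)} If $F$ is not minimal, then it admits an elementary reduction or
an SU reduction. In the second case, the SU pair can be chosen so that

\smallskip
{\rm (SU7)} $\deg g_3<\deg g_2$, or else $s\ge5$ and
$\bar g_3^2\approx\bar g_2^3$.
\smallskip

{\rm (ii)} If $F$ is minimal, then each entry of its multidegree is at most
the corresponding entry for any element of $F\circ\T$.

{\rm (iii)} Any two minimal elements of $F\circ\T$ are connected by
permutations of the components, multiplications of the components by
nonzero constants, and compositions with elementary automorphisms which do
not change the degree.
\end{theorem}

The least degree in $\T$ is $|\w|$. Hence the first assertion of (i), for
tame $F$, is \cite[Theorem 2.1]{K}. In general, the theorem says that every
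maximal sequence of reductions ends at a minimal element, whose multidegree
depends only on the coset.

\section{Inequalities}\label{sect:ineq}

Let $f,g\in\kx$ be algebraically independent. We call a nonzero
$\psi=\sum c_{ij}f^ig^j$ {\it singular} if
$\deg\psi<\max\{\deg f^ig^j\mid c_{ij}\ne0\}$. This is the case if
$\bar\psi\notin k[\bar f,\bar g]$, and also if $\psi\notin k[g]$ and
$\deg\psi<\deg f$.

In this section, $k$ is algebraically closed, $\Gamma=\Q$, and $(f,g,h)$ is
an automorphism such that
$$
\deg f=s,\qquad \deg g=2,\qquad \bar f^2=\bar g^s,
$$
where $s\ge3$ is odd. Put $B=k[f,g]$ and $\gamma=\deg df\wedge dg>0$. Extend
the valuation $-\deg$ to an algebraic closure $L$ of $k({\bf x})$, and let
$K\subset L$ be the algebraic closure of $k(g)$. Choose $\tau\in K$ with
$\tau^2=g$ and $\deg(f-\tau^s)<s$. We regard the elements of $K$ as Puiseux
series in $\tau^{-1}$, so that $\deg$ is the degree in $\tau$.

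The first lemma is a form of the inequality of \cite{Kineq}; see also
\cite{V}.

\begin{lemma}\label{lem:radius}
We have $\deg(h-\zeta)\ge|\w|-\gamma$ for each $\zeta\in L$ algebraic over
$B$, and $\deg(f-c)\ge\gamma-2$ for each $c\in K$. The function
$\deg(f-c)$ attains a minimum on $K$.
\end{lemma}
\begin{proof}
For $\Phi\in B[Z]$, we have
$df\wedge dg\wedge d\Phi(h)=\Phi'(h)\,df\wedge dg\wedge dh$, and hence
$\deg\Phi'(h)\le\deg\Phi(h)+\gamma-|\w|$. Suppose that $\Phi\ne0$ and
$\deg(h-\zeta)<|\w|-\gamma$. In
$\Phi(\zeta)=\sum_j\Phi^{(j)}(h)(\zeta-h)^j/j!$, the term with $j=0$ then
has larger degree than all the others. So $\Phi(\zeta)\ne0$. The second
bound follows in the same way from
$d\Phi(f)\wedge dg=\Phi'(f)\,df\wedge dg$ for $\Phi\in k[g][Z]$.

Suppose that the minimum is not attained. Take nonzero $a,b\in B$ of the
same degree, and regard them as polynomials in $f$ over $k[g]$. Some $c\in K$
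is strictly closer to $f$ than all their roots. Then $a/b$ has the same
residue as $a(c)/b(c)\in K$, and the residue field of $K$ is $k$. Thus
$\bar a\approx\bar b$. It follows that
$\dim_k\{b\in B\mid\deg b\le n\}$ grows at most linearly in $n$. But the
number of monomials $f^ig^j$ in this space grows quadratically.
\end{proof}

Let $C\in K$ attain the minimum, and put $u_0=s+\deg(f-C)$. Then
\begin{equation}\label{eq:u0}
s-2+\gamma\le u_0<2s.
\end{equation}
For each real number $u\in[u_0,2s]$, define a degree function on $K[f]$ by
$$
\nu_u\Bigl(\sum_ja_j(f-C)^j\Bigr)=\max_j\{\deg a_j+j(u-s)\}
\qquad(a_j\in K).
$$
Up to sign, these form a segment of a valuative tree (cf.~\cite{FJ}). By the
choice of $C$, we have $\deg(f-c)=\max\{u_0-s,\deg(C-c)\}$ for all $c\in K$.
Hence $\nu_{u_0}=\deg$ on $K[f]$. At the other end, $\nu_{2s}$ restricts on
$B$ to the degree in the variables $f,g$ with weights $s,2$. The graded ring
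of $K[f]$ for $\nu_u$ is $R[Y]$, where $R=\bigoplus_{q\in\Q}k\tau^q$ and $Y$
is the leading form of $f-C$.

Let $b\in B\setminus\{0\}$. Call a root $c\in K$ of $b$ {\it near} if
$\deg(c-\tau^s)<s$, and let $n(b)$ be the number of near roots, counted with
multiplicity. By conjugation over $k((g^{-1}))$, there are also $n(b)$ roots
with $\deg(c+\tau^s)<s$, and these satisfy $\deg(C-c)=s$. All remaining
roots satisfy $\deg(C-c)\ge s$. Factoring $b$, we obtain
\begin{equation}\label{eq:nu}
\nu_u(b)=\kappa(b)+\sum_{c\text{ near}}\max\{u,\ s+\deg(C-c)\},
\end{equation}
where $\kappa(b)\ge0$ does not depend on $u$. Therefore $\nu_u(b)$ is
nonnegative and convex in $u$, and $\nu_u(b)/u$ is nonincreasing. Moreover,
$b$ is singular if and only if $n(b)>0$, in which case $\deg b\ge u_0$. In
particular, every element of $B\setminus k$ has degree greater than $1$.

\begin{lemma}\label{lem:laurent}
Assume that $\psi\in B$ is singular and $v:=\deg\psi\le s$. Then
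$\deg(f-C_1)\le v-s$ for some $C_1\in k[\tau,\tau^{-1}]$. For
$\theta:=\gamma/u_0$, we have
\begin{equation}\label{eq:theta}
\theta\le 2/s,\qquad \gamma\le\theta v\le v-s+2\le2,\qquad
\theta v<s-2+\gamma .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{eq:nu}), we have $u_0\le v$, and $\deg(C-c)\le v-s$ for each near
root $c$ of $\psi$. So the sum $C_1$ of the terms of $C$ with exponent
greater than $v-s$ is common to all near roots. Conjugation over
$k((\tau^{-1}))$ permutes these roots and hence fixes $C_1$. Thus $C_1$ has
integral exponents, and is as required.

By (\ref{eq:u0}), $\theta\le1-(s-2)/u_0$. With $u_0\le v\le s$, this gives
all of (\ref{eq:theta}) but the last inequality. That one follows from
$\theta v\le s\gamma/(s-2+\gamma)$ and
$(s-2+\gamma)^2\ge4(s-2)\gamma>s\gamma$.
\end{proof}

\section{Shestakov-Umirbaev reductions}\label{sect:SU}

Here $k$ and $\Gamma$ are as in Section~\ref{sect:main}. We call $(F,G)$ a
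{\it weak pair} if it satisfies (SU4)--(SU6) and
\begin{gather*}
g_1-f_1\in k[f_2,f_3],\quad g_2-f_2\in k[f_3],\quad g_3-f_3\in k[g_1,g_2],\\
\deg f_i\le\deg g_i\ \ (i=1,2),\quad \deg g_2<\deg g_1,\quad
\bar g_1\notin k[\bar g_2].
\end{gather*}
This is the quasi Shestakov-Umirbaev condition of \cite{K}. Every SU pair is
a weak pair. {\it Weak reductions} are defined from weak pairs as SU
reductions are from SU pairs. The following facts are proved in \cite{K} for
arbitrary algebraically independent pairs and triples.

\medskip
(K1) [Lemmas 3.2 and 3.3] If $\psi\in k[f,g]$ is singular, then
$\bar f^p\approx\bar g^q$ for coprime $p,q\ge1$, and
$\deg\psi\ge(p-1)\deg f-\deg g+\deg df\wedge dg$. If moreover
$\deg g,\deg\psi\le\deg f$ and $\bar f\notin k[\bar g]$, then $p=2$ and
$q\ge3$ is odd.

(K2) [Theorem 4.2] A weak pair satisfies (SU2), (SU3), $\deg G<\deg F$ and
$\deg f_2,\deg f_3\le\deg f_1$. Put $\deg g_2=2\delta$. If
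$\deg f_1<\deg g_1$, then $s=3$, $\deg f_3=\frac32\delta$ and
$\frac52\delta<\deg f_1<3\delta$.

(K3) [Proposition 4.3] For a weak pair $(F,G)$, there are elementary
$E_1,E_2$ such that $\deg G\circ E_1=\deg G$ and $(F,G\circ E_1\circ E_2)$
is an SU pair.

(K4) [Proposition 4.4] Let $(F,G)$ be an SU pair, and let $E$ be elementary,
changing the $i$-th variable, with $\deg F\circ E\le\deg F$. Unless $i=3$
and $(f_1,f_2)=(g_1,g_2)$, some weak reduction of $F\circ E$ is obtained from
$G$ by permuting and rescaling the components.

(K5) [Proposition 8.3] Let $(F,G)$ be an SU pair. No elementary reduction of
$F$ changes $f_2$. None changes $f_3$ unless $(f_1,f_2)=(g_1,g_2)$.

\section{Analysis of the third component}\label{sect:third}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
In the situation of Lemma~{\rm\ref{lem:laurent}}, some element of
$\HH:=h+B+k\tau+k\tau^3$ has degree less than $\theta v$.
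\end{proposition}
\begin{proof}
Suppose that $\deg z\ge\theta v$ for all $z\in\HH$. Then $\deg z\ge\gamma$
by (\ref{eq:theta}). We may assume that $w_1$ is the least weight, so that
$2w_1\le\gamma$ and $2w_1<|\w|$. Since $\bar g$ is a square in $\kx$, we have
$w_1\le1$. Hence $x_1\notin B$. As $\kx=B[h]$, there is $\Phi\in B[Z]$ with
$$
\Phi(h)=x_1^2 .
$$
Its degree $N$ in $Z$ is even and positive. Let $b_N$ be its leading
coefficient. For $z\in\HH$, put $\Phi_z(Z)=\Phi(Z+h-z)\in B[\tau][Z]$, and let
$\zeta_1,\dots,\zeta_N\in L$ be its roots. The elements $\zeta_i-\zeta_j$ and
$z-\zeta_i$ do not depend on $z$. By Lemma~\ref{lem:radius},
\begin{equation}\label{eq:roots}
\deg b_N+\sum_i\deg(z-\zeta_i)=2w_1,\qquad
\deg(z-\zeta_i)\ge|\w|-\gamma .
\end{equation}
Extend each $\nu_u$ to the algebraic closure of $K(f)$ in $L$, using $\deg$
for $u=u_0$.

\medskip
{\it Step 1. Products of differences of roots.}
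For $0\le e\le N/2$, consider the elements
$$
\pi=b_N(\zeta_{i_1}-\zeta_{i_2})\cdots(\zeta_{i_{2e-1}}-\zeta_{i_{2e}})
$$
for all sequences of $2e$ distinct indices, and put
$M_e(u)=\max_\pi\nu_u(\pi)$. Their $n$-th elementary symmetric function $a_n$
is $b_N^n$ times a symmetric polynomial of degree at most $n$ in each root.
Hence $a_n\in B$. Since $M_e(u)=\max_{n\ge1}\nu_u(a_n)/n$, it follows from
(\ref{eq:nu}) that $M_e(u)$ is convex and $M_e(u)/u$ is nonincreasing.

Bound each $\deg(\zeta_i-\zeta_j)$ in $\pi$ by the larger of
$\deg(z-\zeta_i)$ and $\deg(z-\zeta_j)$. Then (\ref{eq:roots}) gives
$M_e(u_0)\le2w_1-(N-e)(|\w|-\gamma)<(N-e)\gamma$. Therefore
\begin{equation}\label{eq:M}
M_e(u)<(N-e)\theta u\qquad(u_0\le u\le2s).
\end{equation}
We shall compute $M_e$ as follows.

\smallskip
$(*)$ If $e$ of the numbers $\nu_u(\zeta_i-y)$ are strictly larger than the
others, for some $y$, then $M_e(u)$ is their sum plus $\nu_u(b_N)$. This is
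also the value of $\nu_u$ on the coefficient of $Z^{N-e}$ in $\Phi_z(Z+y)$.
\smallskip

\noindent
Indeed, the sum is an upper bound by the ultrametric inequality. It is
attained by pairing each of these $e$ roots with one of the others.

\medskip
{\it Step 2. The dominant root.}
Fix $z\in\HH$, and let $m_0$ be the number of $i$ with
$\deg(z-\zeta_i)<\deg z$. By (\ref{eq:roots}), we have
$(N-m_0)\gamma+m_0(|\w|-\gamma)\le2w_1$. This excludes $m_0=0$, and then gives
\begin{equation}\label{eq:m0}
m_0>N/2 .
\end{equation}
Let $r(u)=r_z(u)$ be the $(N/2)$-th largest of the numbers $\nu_u(\zeta_i)$.
By (\ref{eq:m0}), $r(u_0)=\deg z$. As $r(u)$ is read off from a slope of the
Newton polygon of $\Phi_z$, it is finite and continuous in $u$. If more than
half of the $\zeta_i$ have the same leading form $\omega_u$ for $\nu_u$, we
call $\omega_u$ the {\it dominant root}. Its degree is then $r(u)$.

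We claim that the dominant root exists whenever $r:=r(u)\ge\theta u$.
Partition the roots by the equivalence relation
$\nu_u(\zeta_i-\zeta_j)<r$. If no class has more than $N/2$ members, list the
roots class by class and pair the $i$-th with the $(i+N/2)$-th. This gives
$M_{N/2}(u)\ge Nr/2$, contrary to (\ref{eq:M}). So some class has $m>N/2$
members. It contains a root with $\nu_u\ge r$ and a root with $\nu_u\le r$.
Hence all its members have degree $r$ and the same leading form.

In this situation, write $\Phi_z=\sum b_jZ^j$. Let $P$ be its leading form
for $\nu_u$, where $Z$ has weight $r$, and put $l=\deg_ZP$. Then $\omega_u$
is a root of $P$ of multiplicity $m$, and $m\le l\le N<2m$. It is the only
root of this multiplicity, so it lies in the field generated by the
coefficients of $P$. Applying $(*)$ with $y$ in the large class, we get
\begin{equation}\label{eq:cofactor}
\nu_u(b_l)+(l-m)r=M_{N-m}(u)<m\theta u .
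\end{equation}

\medskip
{\it Step 3. There is $z\in h+B$ with $r_z(2s)<2s\theta$.}
Let $z\in h+B$ satisfy $r:=r_z(2s)\ge2s\theta$, and use Step 2 with $u=2s$.
We identify the leading forms of elements of $B$ with weighted homogeneous
polynomials in $f$ and $g$. Write $\omega_{2s}=\omega=p/q$ with coprime
homogeneous $p,q\in B$. By Gauss's lemma, $P=(qZ-p)^mP_1$ with
$P_1\in B[Z]$. We show that $q$ is constant.

For nonzero $a\in k(f,g)$, the function $\nu_u(a)$ is affine for $u$ close
to $2s$. Let $\ell(a)$ be the value of that affine function at $u_0$. Then
$\ell(aa')=\ell(a)+\ell(a')$, and $\ell(a)$ depends only on the leading form
of $a$ for $\nu_{2s}$. For $a\in B$, we have $\ell(a)=\kappa(a)+n(a)u_0$ and
$\nu_{2s}(a)=\kappa(a)+2s\,n(a)$. Hence
\begin{equation}\label{eq:ell}
\ell(a)\ge\frac{u_0}{2s}\,\nu_{2s}(a),\qquad\text{and}\qquad
\ell(a)\ge\min\{2,u_0\}\ge\gamma\ \text{ if }a\notin k.
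\end{equation}
The coefficient $c_m$ of $Z^m$ in $\Phi_z(Z+\omega)$ has leading form
$q^mP_1(\omega)=q^{2m-l}a$, where $a=q^{l-m}P_1(\omega)\in B\setminus\{0\}$
and $\nu_{2s}(a)\ge(l-m)r$. The Newton polygon of $\Phi_z(Z+\omega)$ has a
vertex at $m$ for $u=2s$, and so for all $u$ close to $2s$. For such $u$, we
have $M_{N-m}(u)=\nu_u(c_m)$ by $(*)$. If $q\notin k$, then convexity and
(\ref{eq:ell}) give
$$
M_{N-m}(u_0)\ge\ell(c_m)=(2m-l)\ell(q)+\ell(a)
\ge(2m-l)\gamma+(l-m)\gamma=m\gamma .
$$
This contradicts (\ref{eq:M}).

Thus $\omega\in B$, and $r$ is a positive integer. Replacing $z$ by
$z-\omega$ lowers $r_z(2s)$. After finitely many replacements, we get
$r_z(2s)<2s\theta$.

\medskip
{\it Step 4. Following the dominant root.}
Among the $z\in\HH$ with $r_z(2s)<2s\theta$, choose one of least degree $d$.
This is possible since $\deg$ is discrete on $k({\bf x})(\tau)$. Let $U$ be
the set of $u\in[u_0,2s)$ with $r(u)\ge\theta u$.

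Take $u\in U$, with the notation of Step 2. By $(*)$ with $y=0$, we have
$M_{N-l}(u')=\nu_{u'}(b_l)$ for $u'$ close to $u$. The right derivative of
this function at $u$ is the degree in $Y$ of the leading coefficient of $P$.
Since $M_{N-l}(u')/u'$ is nonincreasing, this degree is at most
$\nu_u(b_l)/u$, which is less than $m$ by (\ref{eq:cofactor}). The $m$-th
power of the denominator of $\omega_u$, as a rational function of $Y$,
divides that coefficient. So the denominator is constant, and $\omega_u$ is a
homogeneous element of $R[Y]$.

For $(u',r')$ close to $(u,r(u))$, the leading form of $\Phi_z$ for these
weights is the leading form of $P$. Take $r'=\nu_{u'}(\omega_u)$. Since
$(Z-\omega_u)^m$ divides $P$, the dominant root $\omega_{u'}$ exists and is
the leading form of $\omega_u$ for $\nu_{u'}$. Hence $r$ is affine on each
side of $u$. Its right slope is $\deg_Y\omega_u$, and its left slope (if
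$u>u_0$) is the order of $\omega_u$ in $Y$.

Suppose that the right slope is at least $1$ at some $u\in U$. The slope
cannot decrease at a point of $U$, and we stay in $U$ as long as the slope
is at least $1$, because $\theta<1$. By continuity, we reach
$r(2s)\ge2s\theta$, a contradiction. Thus, for each $u\in U$, the dominant
root lies in $R$ and is constant near $u$.

Now $r(u_0)=d\ge\theta v\ge\theta u_0$. It follows that there is $c\in k^*$
such that $\omega_u=c\tau^d$ for all $u\in[u_0,2s)$ with $\theta u\le d$.
Since $r(2s)<2s\theta$, we get $d<2s\theta\le4$. The value $u=v$ lies in this
range. By Lemma~\ref{lem:laurent}, the graded ring of $k(\tau)[f]$ for
$\nu_v$ is $k[\tau^{\pm1},Y_1]$, where $Y_1$, the leading form of $f-C_1$, is
transcendental over $R$. Its field of fractions contains $\omega_v=c\tau^d$,
so $d$ is an integer.

Hence $d\in\{1,2,3\}$, and $z':=z-c\tau^d$ lies in $\HH$. Since
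$d<2s\theta$, we still have $r_{z'}(2s)<2s\theta$. More than half of the
roots satisfy $\deg(\zeta_i-c\tau^d)<d$. By (\ref{eq:m0}), one of them also
satisfies $\deg(z-\zeta_i)<d$. Thus $\deg z'<d$, contrary to the choice
of $z$.
\end{proof}

From now on, $k$ and $\Gamma$ are again as in Section~\ref{sect:main}.

\begin{theorem}\label{thm:third}
Let $(f,g,h)$ be an automorphism with $\bar f^2\approx\bar g^s$ and
$\deg g=2\delta$, where $s\ge3$ is odd. Assume that $B=k[f,g]$ has a singular
element $\psi$ with $\deg\psi\le s\delta$. Assume also that
$\deg h\le s\delta$, and that $h$ has the least degree in $h+B$. Then$:$

{\rm (i)} $\deg h<(s-2)\delta+\deg df\wedge dg$.

{\rm (ii)} $\deg h<2\delta$, or else $s\ge5$ and $\bar h^2\approx\bar g^3$.

{\rm (iii)} If $s=3$ and $\deg\psi\le\frac32\delta$, then $\deg h=\delta$ and
$\deg(f-ch^3)\le\frac52\delta$ for some $c\in k$.
\end{theorem}
\begin{proof}
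Extending $k$ changes neither the hypotheses nor the conclusions, so we take
$k$ algebraically closed. First let $\Gamma=\Q$. After rescaling $\w$ and
$f$, we are in the situation of Lemma~\ref{lem:laurent}, with $\delta=1$. By
Proposition~\ref{prop:key},
$$
\deg(h-b-c_1\tau-c_3\tau^3)<\theta v
$$
for some $b\in B$ and $c_1,c_3\in k$. If $s=3$, then $\tau^3$ differs from an
element of $f+kg+k\tau$ by an element of degree at most $0$, by
Lemma~\ref{lem:laurent}. In this case we may take $c_3=0$.

By (\ref{eq:theta}), $\deg h\le\deg(h-b)<s-2+\gamma$, which is (i). Moreover,
$\deg b\le\deg(h-b)<u_0\le s$. So $b$ is not singular, and lies in $k[g]$. If
$c_3=0$, then $\deg h\le\deg(h-b)<2$. If $c_3\ne0$, then $\deg b\le2$, and
$\bar h^2\approx\bar g^3$. This proves (ii).

In case (iii), we have $\theta v\le1/2$ and $b\in k$. If $c_1\ne0$, then (iii)
holds with $c=c_1^{-3}$, since $\deg(f-\tau^3)\le2$. Suppose that $c_1=0$, so
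that $d:=\deg h<1/2$. By (\ref{eq:nu}), $n(\psi)=1$, and the integer
$\kappa(\psi)=\nu_6(\psi)-6$ is zero. So we may assume that $\psi$ is
$f^2-g^3$ plus monomials in $f,g$ of degree less than $6$.

Put $t=f/g$. The Jacobian of $(t,\psi)$ with respect to $(f,g)$ is $-g$ plus
an element of smaller degree. Hence
$\deg dt\wedge d\psi\wedge dh=|\w|+2$. Let $\partial_t,\partial_\psi$ be the
partial derivatives on $k({\bf x})$ for the transcendence basis $(t,\psi,h)$.
As in Lemma~\ref{lem:radius}, they raise degrees by at most $v+d-2-|\w|$ and
$1+d-2-|\w|$, respectively. Both numbers are less than $-|\w|$.

Substitute $f=tg$ in the expression for $\psi$, divide by $g^2$, and iterate.
In the completion of $k({\bf x})$, this expands $g$ as $t^2$ plus a series of
monomials $t^i\psi^j$ ($i\in\Z$, $j\ge0$) of smaller degree. Take
$y\in\kx\setminus k[h]$ of least degree; then $\deg y<|\w|$. Write $y$ in the
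basis $f^\varepsilon g^i\psi^jh^l$ ($\varepsilon\in\{0,1\}$) of $\kx$. We see
that the monomials of highest degree in its expansion form a nonzero
{\it polynomial} in $t,\psi,h$. This polynomial is not of the form $c'h^l$, by
the choice of $y$. Among its monomials $t^i\psi^jh^l$, take one with $i+j$
maximal; then $i+j>0$. Differentiating termwise, we find that
$\partial_t^i\partial_\psi^jy$ is a nonzero multiple of $h^l$ plus terms of
smaller degree. So its degree is nonnegative. But this degree is less than
$\deg y-|\w|<0$, a contradiction. This proves (iii).

Finally, let $\Gamma$ be arbitrary. A finite system of homogeneous linear
equations and strict inequalities over $\Q$ which is solvable in $\Gamma$ is
solvable in $\Q$. So, given a finite subset of $\Z^3$, there is a positive
$\w'\in\Q^3$ such that $a\cdot\w'$ and $a\cdot\w$ have the same sign for all
$a$ in the subset. Let $V$ be the span of the $f^ig^j$ with $si+2j\le6s$. For
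a large enough subset, $\w$ and $\w'$ give the same leading forms and the
same comparisons of degrees in the statement, and order the degrees on $h+V$
in the same way. For $\w'$, normalized as above, (\ref{eq:nu}) gives
$\nu_{2s}(b)\le(2s/u_0)\deg b\le6\deg b$. Hence every $b\in B$ of degree at
most $s$ lies in $V$, and $h$ has the least degree in $h+B$ for $\w'$ too.
The conclusions hold for $\w'$, and therefore for $\w$.
\end{proof}

\begin{corollary}\label{cor:pair}
Let $(f,g,h)$ be an automorphism with $\deg g,\deg h\le\deg f$,
$\bar f\notin k[\bar g]$ and $\bar h\notin k[\bar f,\bar g]$. If $k[f,g]$ has
a singular element $\psi$ with $\deg\psi\le\deg h$, then
$((f,g,h),(f,g,h'))$ is an SU pair for some $h'$.
\end{corollary}
\begin{proof}
By (K1), (SU3) holds and $\deg\psi\ge\deg f-\deg g+\deg df\wedge dg$. Take
$h'$ of least degree in $h+k[f,g]$. Theorem~\ref{thm:third}(i) gives (SU6),
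and hence $\deg h'<\deg\psi\le\deg h$. The other conditions are clear.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

The induction below, and in particular Claim~\ref{claim:good}, is modelled on
\cite[Section 6]{K}. Fix a minimal automorphism $F_0$. Let $\mathcal M$ be the
set of automorphisms connected with $F_0$ by the operations in
Theorem~\ref{thm:main}(iii). Let $\A$ be the set of automorphisms from which
a finite, possibly empty, sequence of elementary and weak reductions leads
into $\mathcal M$. Then $\A\subset F_0\circ\T$, and $\A$ is stable under
permuting and rescaling components.

\begin{proposition}\label{prop:closed}
If $F\in\A$ and $E$ is elementary, then $F\circ E\in\A$.
\end{proposition}

We prove this by induction on $D=\deg F$. If $\deg F\circ E>D$, then $F$ is
an elementary reduction of $F\circ E$. So assume that $\deg F\circ E\le D$.
If $F\in\mathcal M$, then $F\circ E\in\mathcal M$. Hence we may also assume
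that $F$ has an elementary or weak reduction in $\A$. Let $F\circ E$ replace
$f_i$ by $f_i+\phi$, so that $\deg\phi\le\deg f_i$.

\begin{claim}\label{claim:SU}
If $H\in\A$ has degree at most $D$ and admits an SU reduction, then it admits
an SU reduction which lies in $\A$.
\end{claim}
\begin{proof}
By (K2), (K3) and the induction hypothesis, it suffices to find a weak
reduction in $\A$. We use induction on $\deg H$. After a permutation, let
$(H,G)$ be an SU pair. Since $H$ is not minimal, it has a reduction
$H'\in\A$, and we may assume that this reduction is elementary. If it changes
$h_3$, then $(h_1,h_2)=(g_1,g_2)$ by (K5). So $G$ differs from $H'$ by an
elementary automorphism, and $G\in\A$.

Otherwise it changes $h_1$, by (K5). Then $(H',G)$ is a weak pair with
$\deg h_1'<\deg g_1$. By (K2), the components of $H'$ have degrees
$d,2\delta,\frac32\delta$, where $\frac52\delta<d<3\delta=\deg g_1$. By (K3)
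and induction on $\deg H$, there is a weak pair $(H'_\sigma,G')$ with
$G'\in\A$. Now $2d$ is not an integral multiple of $2\delta$ or of
$\frac32\delta$. So (K2) forces $\sigma={\rm id}$ and $\deg g_1'=3\delta$.
Since $h_1-h_1'\in k[h_2,h_3]$ and $\deg h_1\le3\delta$, it follows that
$(H,G')$ is a weak pair.
\end{proof}

Suppose that $F$ admits an SU reduction. By Claim~\ref{claim:SU}, we may
assume that $(F,G)$ is an SU pair with $G\in\A$. If $i=3$ and
$(f_1,f_2)=(g_1,g_2)$, then $F\circ E$ differs from $G$ by an elementary
automorphism, and lies in $\A$ by induction. Otherwise $F\circ E\in\A$
by (K4).

It remains to treat the case where $F$ admits no SU reduction. Call an index
$l$ {\it good} if some elementary reduction of $F$ which changes $f_l$ lies
in $\A$. A good index exists. If $l$ is good, then every elementary change of
$f_l$ gives an element of $\A$, by induction. So we may assume that $i$ is
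not good. Choose a good $l$ with $\deg f_l$ maximal, and let $j$ be the
remaining index. We list components in the order $i,j,l$. Fix
$\psi\in k[f_i,f_j]$ with $\bar\psi=\bar f_l$.

\begin{claim}\label{claim:good}
{\rm (a)} If $\chi\in k[f_j]$ and $\deg\chi\le\deg f_i$, then
$(f_i+\chi,f_j,f_l)\in\A$. The same holds with $i$ and $j$ exchanged.

{\rm (b)} If $\bar f_l\in k[\bar f_j]$, then $F\circ E\in\A$.

{\rm (c)} There is no homogeneous relation $\bar f_l=a\bar f_i+b\bar f_j^r$
with $a\in k^*$ and $b\in k$.
\end{claim}
\begin{proof}
(a) The triple $(f_i,f_j,f_l-\psi)$ lies in $\A$ and has degree less than
$D$. Hence $(f_i+\chi,f_j,f_l-\psi)\in\A$. This is an elementary reduction of
$(f_i+\chi,f_j,f_l)$, since $k[f_i+\chi,f_j]=k[f_i,f_j]$.

(b) Take $y\in f_l+k[f_j]$ with $\deg y<\deg f_l$. Then $(f_i,f_j,y)\in\A$
has degree less than $D$, and $\phi\in k[f_j,y]$. Hence
$(f_i+\phi,f_j,y)\in\A$. This is an elementary reduction of $F\circ E$.

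(c) Given such a relation, put $y=f_l-af_i-bf_j^r$. Then $(f_i,f_j,y)\in\A$
has degree less than $D$, and so $(f_l/a,f_j,y)\in\A$. Thus
$(-y/a,f_j,f_l)\in\A$. This makes $i$ good, a contradiction.
\end{proof}

By (a) and (b), we may assume that $\phi\notin k[f_j]$ and
$\bar f_l\notin k[\bar f_j]$. Since $i$ is not good, (a) also gives
$\bar f_i\notin k[\bar f_j]$. We reach a contradiction in each of three
cases. Recall that $F$ admits no SU reduction, so that
Corollary~\ref{cor:pair} cannot apply to any permutation of $F$.

(1) $\deg f_i\ge\deg f_j,\deg f_l$. By (c),
$\bar f_l\notin k[\bar f_i,\bar f_j]$. So $\psi$ is singular, and the
corollary applies to $(f_i,f_j,f_l)$.

(2) $\deg f_l>\deg f_i$ and $\deg f_l\ge\deg f_j$. Then
$\bar f_i\notin k[\bar f_l,\bar f_j]$, and $\phi$ is singular. The corollary
applies to $(f_l,f_j,f_i)$.

(3) $\deg f_j>\deg f_i,\deg f_l$. Then $j$ is not good, so
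$\bar f_j\notin k[\bar f_i]$ by (a). If $\bar f_l\notin k[\bar f_i]$, then
$\psi$ is singular, and the corollary applies to $(f_j,f_i,f_l)$. Otherwise
$\bar f_l\approx\bar f_i^r$, where $r\ge2$ by (c). Then
$\bar f_j\notin k[\bar f_l]$, and $\phi$ is singular. So (K1) gives
$\deg\phi>\frac12\deg f_l\ge\deg f_i$, which is false.

This proves Proposition~\ref{prop:closed}.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Take $F_0$ minimal in $F\circ\T$. By Proposition~\ref{prop:closed}, we have
$\A=F\circ\T$. A minimal element has no reduction, and so lies in
$\mathcal M$. This is (iii).

An element which is not minimal has an elementary or a weak reduction. By
(K3), it has an elementary or an SU reduction. In an SU pair, we may replace
$g_3$ by an element of least degree in $g_3+k[g_1,g_2]$. By (SU4) and (SU5),
$g_3-f_3$ is singular of degree $\deg f_3\le\deg g_1$. So
Theorem~\ref{thm:third} applies to $G$, and gives (SU7). This proves (i).

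By (iii), all minimal elements of the coset have the same multidegree. To
prove (ii) by induction on the degree, it suffices to find, for each
non-minimal $F$, some $H\in F\circ\T$ with $\deg H<\deg F$ and
$\deg h_i\le\deg f_i$ for all $i$. An elementary reduction will do, and so
will an SU reduction with $\deg f_1=\deg g_1$. In the remaining case, (K2)
gives $s=3$, $\deg f_1>\frac52\delta$ and $\deg f_3=\frac32\delta$. With $g_3$
chosen as above, Theorem~\ref{thm:third}(iii) shows that
$H=(g_1-cg_3^3,g_2,g_3)$ is as required for some $c\in k$.
\end{proof}

\section{Reductions of type IV}

In this section and the next, $\w=(1,1,1)$. The following theorem is proved
for tame automorphisms in \cite[Theorem 7.1]{K}.

\begin{theorem}\label{thm:IV}
Reductions of type IV do not occur for any automorphism of $\kx$, tame or
wild.
\end{theorem}
\begin{proof}
By definition (\cite[Definition 4]{SU}, \cite[Section 7]{K}), such a
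reduction provides an automorphism $(f,g,h)$ with $\deg f=3l$ and
$\deg g=2l$, an element $\psi\in k[f,g]\setminus k$ with
$\deg\psi\le\frac32l$, and $\mu\in k^*$ with $\deg(f-\mu h^2)\le2l$. Then
$\deg h=\frac32l$, and $\psi$ is singular. By Corollary~\ref{cor:pair},
$((f,g,h),G)$ is an SU pair for some $G=(f,g,h')$. Hence so is
$((f-\mu h^2,g,h),G)$. Now (K2) gives $\deg(f-\mu h^2)>\frac52l$, a
contradiction.
\end{proof}

\section{Remarks}\label{sect:remarks}

Reductions and minimality make sense for every algebraically independent
triple. In that generality, Theorem~\ref{thm:main}(i) fails.

\begin{proposition}
There is an algebraically independent triple in $\kx$ which is not minimal,
and admits neither an elementary nor an SU reduction.
\end{proposition}
\begin{proof}
Put $t=x_1^8$, $y=x_2$ and
\begin{align*}
f&=t^{18}+6yt^{14}+21y^2t^{10}+35y^3t^6+\tfrac{63}2y^4t^2,\\
g&=t^{12}+4yt^8+10y^2t^4+6y^3,\qquad h=t^9+3yt^5+6y^2t+x_3 .
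\end{align*}
By Birch's identity \cite{B},
$\psi:=g^3-f^2=27y^7t^8+\frac{351}4y^8t^4+216y^9$. The triples
$$
F=(f-(h+\psi)^2,\ g,\ h+\psi)\qquad\text{and}\qquad(f-h^2,\ g,\ h)
$$
differ by a tame automorphism. Their components have degrees $(143,96,72)$
and $(73,96,72)$. So $F$ is not minimal.

We have $\bar f_1\approx y^7t^{17}$, $\bar f_2=t^{12}$ and $\bar f_3=t^9$.
None of these is a polynomial in the other two. So an elementary reduction
needs a singular element, which by (K1) must lie in $k[f_2,f_3]$. Since
$\deg df_2\wedge df_3\ge97$, such an element has degree at least
$120+97>143$. Hence there is no elementary reduction.

Suppose that $(F_\sigma,G)$ is an SU pair. As neither $96$ nor $72$ divides
$286$, (K2) gives $\sigma={\rm id}$ and $\deg g_1=144$. Applying (K1) to
$g_3-f_3$, we get $\deg dg_1\wedge dg_2\le24$. Write $g_1=f+af_3^2+cf_3$ and
$g_2=g+bf_3$. The coefficient of $dx_1\wedge dx_3$ in $dg_1\wedge dg_2$ is
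$b\,\partial f/\partial x_1-(2af_3+c)\,\partial g/\partial x_1$. Comparing
degrees, we find $a=b=c=0$. Then $g_3-f_3\in k[t^2,y]$ cannot have leading
form $-t^9$, contrary to (SU5).
\end{proof}

Our proof requires characteristic zero. In positive characteristic,
Lemmas~\ref{lem:radius} and \ref{lem:laurent} would need to be changed, and
the dominant root could be inseparable over the field of coefficients. We
have not proved Theorem~\ref{thm:main} in that case. For the coset $\T$ in
characteristic at least seven, the first assertion of (i) is the main result
of~\cite{Kp}.

\end{document}
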